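\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Betti}{\operatorname{Betti}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}

\title[Gluings along a submonoid]{Unique presentations and gluings along an arbitrary submonoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia-S\'anchez and Ojeda determined the Betti elements of a gluing of two affine semigroups along one element, and decided when it is uniquely presented. We solve both problems for gluings along an arbitrary saturated submonoid. These are exactly the sums of two saturated submonoids having no Betti element outside the summands. We also prove that the least multiplicity of a uniquely presented numerical semigroup of embedding dimension $e$ has order $e^2$, and that there are $\exp(f^{1/2+o(1)})$ uniquely presented numerical semigroups with Frobenius number at most $f$.
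\end{abstract}

\maketitle

\section*{Introduction}

A finitely generated commutative monoid usually has many minimal presentations. Those with only one correspond to binomial ideals generated by indispensable binomials \cite{CKT,OV}, and in Algebraic Statistics to models with a unique minimal Markov basis \cite{TA}.

The standard way of constructing them is the gluing of Delorme \cite{Del} and Rosales \cite{Ros97}, which we call \emph{classical}. Here the minimal generators of $S$ are divided into two sets, generating $S_1$ and $S_2$, and the groups of $S_1$ and $S_2$ meet in $\Z d$ for some nonzero $d\in S_1\cap S_2$. Garc\'ia-S\'anchez and Ojeda \cite[Theorems 10 and 12]{GO} proved that then
\[\Betti(S)=\Betti(S_1)\cup\Betti(S_2)\cup\{d\},\]
and that $S$ is uniquely presented if and only if $S_1$ and $S_2$ are and $\pm(d-a)\notin S$ for all $a\in\Betti(S_1)\cup\Betti(S_2)$.

Monoids with torsion were later treated by Garc\'ia-Garc\'ia, Moreno-Fr\'ias and Vigneron-Tenorio \cite{GMV}. The minimal free resolution of a classical gluing was found by Gimenez and Srinivasan \cite{GS} and by \c{S}ahin and Stella \cite{SS}, and the latter extended the uniqueness criterion to higher syzygies. In all these works $T=S_1\cap S_2$ is isomorphic to $\N$. Chan, Huang and Liu \cite{CHL} construct fibered sums over any $T$, compare them with tensor products, and recover the classical gluing for $T\cong\N$. To our knowledge, the Betti elements and the uniqueness of the presentation have not been determined for general $T$. This is what we do here, with no restriction on the rank or the relations of $T$ and no flatness assumption.

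After the preliminaries, Section \ref{s:betti} describes the $\mathcal R$-classes of an element without reference to generators. In Section \ref{s:glue} we consider a sum $S=S_1+S_2$ of saturated submonoids. We show that it is a gluing along $T$, that is, a pushout, if and only if $\Betti(S)\subseteq S_1\cup S_2$ (Proposition \ref{p:char}). So a formula of the above kind cannot hold for any other such sum. For every gluing, Theorem \ref{t:betti} identifies the $\mathcal R$-classes in $S$ with the components of a graph whose vertices are the $\mathcal R$-classes in $S_1$ and $S_2$ and whose edges are those in $T$.

Section \ref{s:unique} decides when a gluing is uniquely presented (Corollary \ref{c:general} and Theorem \ref{t:unique}). Theorems \ref{t:betti} and \ref{t:unique} are our main results. The statements of \cite{GO} keep their form when $T$ is free of any rank, but both are false in general: Betti elements of the pieces may disappear, and $S$ may be uniquely presented although neither piece is.

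The last section deals with numerical semigroups. Those obtained from $\N$ by classical gluings are the complete intersections \cite{Del}. Their multiplicity $m$ and embedding dimension $e\ge2$ satisfy $m\ge 2^{e-1}$ \cite{AGS}, and no other restriction \cite{LZ}. By adjoining many generators at once, we show that for uniquely presented semigroups the threshold is quadratic: $m\ge e(e+1)/4$ is necessary, and $m\geq 24(e-1)^2$ is sufficient (Theorem \ref{t:mult}). It was observed in \cite{GO}, from computations, that few numerical semigroups are uniquely presented. Theorem \ref{t:count} proves this and finds the exponent of growth.

\section{Preliminaries}

By a \emph{monoid} we mean a finitely generated, cancellative, commutative monoid without nonzero units. Its group $G(M)$ may have torsion. We write $x\preceq y$, and say that $x$ \emph{divides} $y$, if $y-x\in M$. This order satisfies the descending chain condition. The minimal generators $a_1,\dots,a_r$ of $M$ are its \emph{atoms}, and $e(M)=r$.

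A \emph{factorization} of $b$ is a preimage of $b$ under $\varphi\colon\N^r\to M$, $\bu\mapsto\sum u_ia_i$. Its \emph{length} is $\sum u_i$. A \emph{presentation} is a set of pairs $(\bu,\bv)$, called \emph{relations}, that generates the kernel congruence of $\varphi$. This means that any two factorizations of an element are joined by replacements $\bu+\bw\leftrightarrow\bv+\bw$ with $\bw\in\N^r$. We call $\bu$ and $\bv$ the \emph{sides} of the relation and $\varphi(\bu)$ its \emph{degree}. The monoid is \emph{uniquely presented} if it has only one minimal presentation, up to interchanging sides.

The \emph{$\mathcal R$-classes} of $b$ are the classes of the equivalence relation on its factorizations generated by having an atom in common. The set $\Betti(M)$ of \emph{Betti elements} consists of the elements with at least two $\mathcal R$-classes. We use the following facts from \cite[Sections 1--3]{GO}.

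\begin{enumerate}[(F1)]
\item If $b$ has $k$ $\mathcal R$-classes, then each minimal presentation has $k-1$ relations of degree $b$. We write $\eta(M)$ for the total number of relations.
\item An element has at least two factorizations if and only if it is divisible by a Betti element.
\item $M$ is uniquely presented if and only if each Betti element has exactly two factorizations. Equivalently, the Betti elements are pairwise incomparable and each has exactly two $\mathcal R$-classes.
\end{enumerate}

A submonoid $M'\subseteq M$ is \emph{saturated} if $M'=M\cap G(M')$. Then $M'$ is finitely generated by Dickson's lemma, and its order is the restriction of that of $M$.

Our examples will be checked with a variant of the criteria in \cite{CKT,OV}.

\begin{lemma}\label{l:anti}
Let $M$ be generated by $a_1,\dots,a_r$, and let $\rho$ generate the kernel congruence of the corresponding map $\N^r\to M$. Assume that the $2\,\#\rho$ sides of $\rho$ are distinct, pairwise incomparable in $\N^r$, and of length at least two. Then the $a_i$ are distinct atoms and $M$ is uniquely presented.
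\end{lemma}

\begin{proof}
No replacement applies to a unit vector, which gives the first claim. If $(\bu,\bv)\in\rho$, the only replacement that applies to $\bu$ or $\bv$ exchanges them. So the degree of each relation has exactly two factorizations. Now use (F1) and (F3).
\end{proof}

\section{Betti elements and divisors}\label{s:betti}

An atom of a submonoid need not be an atom of the whole monoid. To compare $\mathcal R$-classes in the two, we describe them by means of divisors. For $b\in M$, let
\[D_M(b)=\{x\in M\setminus\{0,b\} : x\preceq b\},\]
and put $D_M(b)=\varnothing$ if $b\notin M$. Two elements $x,y\in D_M(b)$ are \emph{adjacent} if $x+y\preceq b$. Let $C_M(b)$ be the set of classes of the equivalence relation generated by adjacency, and let $[x]_M$ be the class of $x$.

Each $x$ is adjacent to $b-x$, and a nonzero divisor of $x$ is adjacent to everything adjacent to $x$. Therefore
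\begin{equation}\label{e:div}
[x']_M=[b-x]_M=[x]_M\qquad\text{if } x\in D_M(b)\text{ and }0\ne x'\preceq x .
\end{equation}
Restricted to atoms, adjacency gives Rosales' graph associated to $b$ (see \cite[Chapter 9]{RGS99}).

\begin{lemma}\label{l:classes}
Let $b\in M$.
\begin{enumerate}[(a)]
\item Let $E\subseteq M$ contain all atoms. Every class in $C_M(b)$ meets $E$, and two elements of $E$ in the same class are joined by a chain of adjacent elements of $E\cap D_M(b)$.
\item If $b$ is zero or an atom, then $C_M(b)=\varnothing$. Otherwise $C_M(b)$ is in bijection with the set of $\mathcal R$-classes of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every class contains an atom by \eqref{e:div}. In a chain of adjacent elements, each intermediate term may be replaced by an atom dividing it.

(b) The first claim is clear. In the remaining case, the distinct atoms occurring in a factorization of $b$ lie in $D_M(b)$ and are pairwise adjacent. So the factorization determines a class, which depends only on its $\mathcal R$-class. Conversely, an atom in $D_M(b)$ occurs in some factorization of $b$, and all those in which it occurs lie in one $\mathcal R$-class. Adjacent atoms occur in a common factorization. By (a), this defines the inverse map.
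\end{proof}

Thus $b\in\Betti(M)$ if and only if $\#C_M(b)\ge2$, and by (F1)
\begin{equation}\label{e:euler}
\eta(M)-e(M)=\sum_{b\in M\setminus\{0\}}\bigl(\#C_M(b)-1\bigr).
\end{equation}

\section{Gluings along a submonoid}\label{s:glue}

Unless otherwise stated, $S_1$ and $S_2$ are saturated submonoids of a monoid $S$ with $S=S_1+S_2$, and $T=S_1\cap S_2$. Then $T$ is saturated, every atom of $S$ lies in $S_1\cup S_2$, and
\begin{equation}\label{e:sat}
x\in S_1,\quad y\in S_2,\quad x+y\in S_1\quad\Longrightarrow\quad y\in T .
\end{equation}
The same holds with the indices interchanged. We abbreviate $[x]_{S_i}$ to $[x]_i$.

A \emph{decomposition} of $b\in S$ is a pair $(x,y)\in S_1\times S_2$ with $x+y=b$. A \emph{move} replaces $(x+t,y)$ by $(x,y+t)$, or conversely, where $x\in S_1$, $y\in S_2$ and $t\in T$. We say that $S$ is the \emph{gluing of $S_1$ and $S_2$ along $T$} if the decompositions of each element are connected by moves. Equivalently, $S$ is the pushout of $S_1\leftarrow T\to S_2$ among all commutative monoids.

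\begin{proposition}\label{p:char}
$S$ is the gluing of $S_1$ and $S_2$ along $T$ if and only if $\Betti(S)\subseteq S_1\cup S_2$.
\end{proposition}

\begin{proof}
Let $S$ be a gluing and $b\in S\setminus(S_1\cup S_2)$. Both entries of any decomposition $(x,y)$ of $b$ are nonzero, and by \eqref{e:div} a move does not change $[x]_S$. So all decompositions give the same class $[x]_S=[y]_S$. Any class in $C_S(b)$ contains an atom $a$, say $a\in S_1$. If $(x,y)$ is a decomposition of $b-a$, then $(a+x,y)$ is a decomposition of $b$ with class $[a]_S$. Hence $\#C_S(b)=1$.

For the converse, we prove by induction on $b$ that its decompositions are connected. If $b\in S_1$, each is one move away from $(b,0)$ by \eqref{e:sat}. The case $b\in S_2$ is symmetric. Otherwise $\#C_S(b)=1$ by hypothesis. Put $E=S_1\cup S_2$. For $z\in E\cap D_S(b)$, let $F_z$ be the set obtained from the decompositions of $b-z$ by adding $z$ to the first entry if $z\in S_1$, and to the second entry if not. By induction, $F_z$ is connected. If $z$ and $z'$ are adjacent, any decomposition of $b-z-z'$ produces an element of $F_z\cap F_{z'}$. So the union of the $F_z$ is connected, by Lemma \ref{l:classes}(a). It contains every decomposition $(x,y)$ of $b$, because $(x,y)\in F_x$.
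\end{proof}

\begin{remark}
Saturation can always be arranged by enlarging the pieces. Suppose that the set of atoms of $S$ is $A_1\cup A_2$, and that in some presentation every relation has a side supported on $A_1$ or on $A_2$. By (F1) and Proposition \ref{p:char}, $S$ is the gluing of $S\cap G(A_1)$ and $S\cap G(A_2)$. There may be any number of relations between the two sets, and the sets may overlap.
\end{remark}

There is also a sufficient condition that does not involve presentations; compare \cite[Sections 2--4]{CHL}. We say that $S_1$ is \emph{free over $T$} if each coset of $G(T)$ that meets $S_1$ does so in a set of the form $w+T$.

\begin{lemma}\label{l:free}
Let $S=S_1+S_2$ for any submonoids $S_1,S_2$. Assume that $T=S_1\cap S_2$ is saturated in both and that $G(S_1)\cap G(S_2)=G(T)$. Then $S_1$ and $S_2$ are saturated in $S$. If moreover $S_1$ is free over $T$, then $S$ is their gluing along $T$.
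\end{lemma}

\begin{proof}
If $x\in S_1$, $y\in S_2$ and $x+y\in G(S_1)$, then $y\in S_2\cap G(T)=T$, so $x+y\in S_1$. The same argument applies to $S_2$. The first entries of the decompositions of $b$ lie in a single coset of $G(T)$. If this coset meets $S_1$ in $w+T$, every decomposition is one move away from $(w,b-w)$.
\end{proof}

For a classical gluing we have $S_i\cap\Z d=\N d$, and $S_1$ is free over $\N d$ by the descending chain condition. So it is a gluing along $T=\N d$.

For $b\in S_1\cup S_2$, let $\Gamma_b$ be the bipartite multigraph with vertex set $C_{S_1}(b)\sqcup C_{S_2}(b)$ and edge set $C_T(b)$, in which the edge $[t]_T$ joins $[t]_1$ and $[t]_2$. It depends only on the diagram $S_1\leftarrow T\to S_2$. The following result is an analogue of van Kampen's theorem.

\begin{theorem}\label{t:betti}
Let $S$ be the gluing of $S_1$ and $S_2$ along $T$. For every $b\in S_1\cup S_2$, the inclusions induce a bijection from the set of connected components of $\Gamma_b$ onto $C_S(b)$. Consequently,
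\begin{align*}
\Betti(S)={}&\bigl((\Betti(S_1)\cup\Betti(S_2))\setminus T\bigr)\\
&\cup\{b\in T:\Gamma_b\text{ has at least two components}\}.
\end{align*}
Each element of the last set is an atom of $T$ or a Betti element of $S_1$ or $S_2$.
\end{theorem}

\begin{proof}
The maps $[z]_i\mapsto[z]_S$ agree on the two ends of each edge, so they induce a map $\iota$ on components. Put $E=S_1\cup S_2$. We will assign a component $\lambda(z)$ of $\Gamma_b$ to each $z\in E\cap D_S(b)$ in such a way that
\begin{enumerate}[(i)]
\item $\lambda(z)$ is the component of $[z]_i$ whenever $z\in D_{S_i}(b)$,
\item $\iota(\lambda(z))=[z]_S$,
\item $\lambda(z)=\lambda(z')$ whenever $z$ and $z'$ are adjacent.
\end{enumerate}
By (iii) and Lemma \ref{l:classes}(a), $\lambda$ then induces a map on $C_S(b)$, and by (i) and (ii) this map is the inverse of $\iota$.

Suppose first that $b\in T$. By saturation, $S_i\cap D_S(b)=D_{S_i}(b)$, so we can take (i) as the definition. It is unambiguous for $z\in T$ because of the edge $[z]_T$. Property (ii) is clear, and so is (iii) if $z$ and $z'$ lie in the same $S_i$. Let $z\in S_1$ and $z'\in S_2$ be adjacent, and let $(x,y)$ be a decomposition of $b-z-z'$. By \eqref{e:sat}, the nonzero elements $t=z+x$ and $b-t=z'+y$ lie in $T$. By \eqref{e:div}, the edge $[t]_T$ joins $[t]_1=[z]_1$ to $[t]_2=[b-t]_2=[z']_2$. This proves (iii).

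Now let $b\in S_1\setminus T$, the case $b\in S_2\setminus T$ being symmetric. Then $\Gamma_b$ has vertex set $C_{S_1}(b)$ and no edges. For $z\in S_1$ put $\lambda(z)=[z]_1$. For $z\in S_2\setminus S_1$, choose a decomposition $(x,y)$ of $b-z$. Since $b\notin S_2$ we have $x\neq0$, so $x\in D_{S_1}(b)$. Put $\lambda(z)=[x]_1$. By \eqref{e:div} a move does not change this class, and as $S$ is a gluing, it is independent of the choice. Property (i) holds by definition, and (ii) holds because $x$ and $z$ are adjacent.

For (iii) we may assume that $z\in S_2\setminus S_1$. Let $(x,y)$ be a decomposition of $b-z-z'$. If $z'\in S_1$, then $\lambda(z)=[z'+x]_1=[z']_1=\lambda(z')$. If not, the decompositions $(x,y+z')$ of $b-z$ and $(x,y+z)$ of $b-z'$ give $\lambda(z)=[x]_1=\lambda(z')$.

The formula for $\Betti(S)$ now follows from Lemma \ref{l:classes}(b) and Proposition \ref{p:char}. Finally, if $b\in T\setminus\{0\}$ is neither an atom of $T$ nor a Betti element of $S_1$ or $S_2$, then $\Gamma_b$ has two vertices and at least one edge, so it is connected.
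\end{proof}

\begin{corollary}\label{c:size}
Put $\delta(M)=\eta(M)-e(M)$, and let $\gamma_b$ be the cycle rank of $\Gamma_b$. If $S$ is the gluing of $S_1$ and $S_2$ along $T$, then
\[\delta(S)=\delta(S_1)+\delta(S_2)-\delta(T)+\sum_{b\in\Betti(T)}\gamma_b .\]
\end{corollary}

\begin{proof}
For $b\in S_1\cup S_2$, Theorem \ref{t:betti} gives
\[\#C_S(b)=\#C_{S_1}(b)+\#C_{S_2}(b)-\#C_T(b)+\gamma_b,\]
and $\gamma_b=0$ unless $\Gamma_b$ has at least two edges. For every other $b\in S$ we have $\#C_S(b)=1$. Now apply \eqref{e:euler}.
\end{proof}

The last term cannot be omitted, even for numerical semigroups.

\begin{example}
Let $T=\{0,42,48,54,\dots\}$ consist of $0$ and the multiples of $6$ from $42$ on. Put $W=\{0,16,22,32,38,44\}$ and
\[S_1=\langle21,39\rangle+T=T\cup(21+T)\cup\{39\},\qquad S_2=\langle16,22\rangle+T=W+T.\]
By Lemma \ref{l:free}, they are saturated in $S=S_1+S_2=\langle16,21,22,39,72\rangle$.

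A decomposition $(x,y)$ of $b$ with $x\ne39$ moves to $(0,b)$ or to $(21,b-21)$, according to the parity of $b$. A decomposition $(39,y)$ with $y\notin W$ moves to one with a larger first entry. If $y\in W$, then $18+y\notin S_2$, so $(39,y)$ is the only decomposition of $39+y$. Thus $S$ is a gluing along $T$, although neither piece is free over $T$.

The classes in $C_T(108)$ are $\{42,66\}$, $\{48,60\}$ and $\{54\}$. In $S_1$ the first two merge, since $21$ divides $42$ and $60$, while the atom $54$ remains alone. In $S_2$ all three merge, since $16$ divides $48$ and $54$, and $22$ divides $54$ and $66$. No new classes appear, because each element of $S_i\setminus T$ is divisible in $S_i$ by one of $16,21,22,39$. Hence $\Gamma_{108}$ is connected, with three vertices and three edges. So $\gamma_{108}=1$, and $108$ is a Betti element of $S_1$ but not of $S$.
\end{example}

\section{Gluings having a unique minimal presentation}\label{s:unique}

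Theorem \ref{t:betti} and (F3) settle the question for every gluing.

\begin{corollary}\label{c:general}
The gluing of $S_1$ and $S_2$ along $T$ is uniquely presented if and only if no $\Gamma_b$ has more than two components, and the elements $b$ for which it has two are pairwise incomparable.
\end{corollary}

Only the atoms of $T$ and the Betti elements of the pieces have to be examined. The comparisons can also be made inside the pieces. Indeed, by \eqref{e:sat}, $x\in S_1$ divides $y\in S_2$ if and only if $x\preceq t\preceq y$ for some $t\in T$.

The criterion is more explicit when the gluing \emph{comes from a partition}, as in \cite{GO}. By this we mean that $S_i=\langle A_i\rangle$, where the set of atoms of $S$ is the disjoint union of $A_1$ and $A_2$.

\begin{theorem}\label{t:unique}
Let $S$ be a gluing of $S_1$ and $S_2$ along $T$ that comes from a partition. Then $S$ is uniquely presented if and only if, for $i=1,2$,
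\begin{enumerate}[(a)]
\item every atom of $T$ has exactly one factorization in $S_i$,
\item every $b\in\Betti(S_i)\setminus T$ has exactly two factorizations in $S_i$, and $b-d\notin S_i$ for every atom $d$ of $T$,
\item $\Gamma_b$ is connected for every $b\in\Betti(S_i)\cap T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\zeta(b)$ and $\zeta_i(b)$ be the numbers of factorizations of $b$ in $S$ and in $S_i$. A factorization in $S$ consists of a decomposition and a factorization of each entry. So, by \eqref{e:sat},
\begin{equation}\label{e:count}
\zeta(b)=\sum_{t\in T,\ t\preceq b}\zeta_1(b-t)\,\zeta_2(t)\qquad(b\in S_1),
\end{equation}
and symmetrically for $b\in S_2$. All terms are positive. By (F3), we must decide when $\zeta(b)=2$ for all $b\in\Betti(S)$. Theorem \ref{t:betti} leaves three kinds of elements to consider.

Let $d$ be an atom of $T$. Since $A_1\cap A_2=\varnothing$, it is an atom of neither piece. So $\Gamma_d$ has at least two vertices and no edges, and $d\in\Betti(S)$. By \eqref{e:count}, $\zeta(d)=\zeta_1(d)+\zeta_2(d)$. This equals $2$ exactly when (a) holds for $d$.

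Let $b\in\Betti(S_i)\setminus T$. Then $b\in\Betti(S)$, and the term $t=0$ contributes $\zeta_i(b)\ge2$ to $\zeta(b)$. So $\zeta(b)=2$ exactly when $\zeta_i(b)=2$ and there is no other term. This is (b).

Let $b\in T$ be a Betti element of a piece, and not an atom of $T$. Then \eqref{e:count} has at least three terms. So the requirement is that $b\notin\Betti(S)$, that is, that $\Gamma_b$ be connected. Under (a), no atom of $T$ is a Betti element of a piece, so this requirement is (c).
\end{proof}

The case $n=1$ of the next result is \cite[Theorems 10 and 12]{GO}.

\begin{corollary}\label{c:free}
Assume in addition that $T$ is free with basis $d_1,\dots,d_n$. Then
\[\Betti(S)=\Betti(S_1)\cup\Betti(S_2)\cup\{d_1,\dots,d_n\}.\]
Moreover, $S$ is uniquely presented if and only if $S_1$ and $S_2$ are, and $\pm(d_j-a)\notin S$ for all $j$ and all $a\in\Betti(S_1)\cup\Betti(S_2)$.
\end{corollary}

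\begin{proof}
For $b\in T\setminus\{0\}$, the graph $\Gamma_b$ has a vertex on each side. It has no edge if $b$ is some $d_j$, and one edge otherwise. This gives the formula, and shows that (c) means $\Betti(S_i)\cap T=\varnothing$. So (b) and (c) together say that $S_i$ is uniquely presented and that no $d_j$ divides a Betti element of $S_i$. By (F2), (a) says that no Betti element of $S_i$ divides a $d_j$.
\end{proof}

\begin{remark}
If $S$ is as in Corollary \ref{c:free} and is affine, the resolution of \cite{GS,SS} extends too. Let $K$ be a field and $R=K[S_1]\otimes_KK[S_2]$. Connectedness by moves gives $G(S_1)\cap G(S_2)=G(T)$ and $K[S]=R/\mathfrak p$, where $\mathfrak p$ is generated by the $n$ elements $f_j=\chi^{d_j}\otimes1-1\otimes\chi^{d_j}$. So $\mathfrak p$ is a prime of height $n$, and the $f_j$ are a regular system of parameters of $R_{\mathfrak p}$. The surjection $(R/\mathfrak p)[X_1,\dots,X_n]\to\operatorname{gr}_{\mathfrak p}R$ therefore becomes injective after localizing at $\mathfrak p$. Its source is a domain, so it is injective. By \cite[Theorem 16.3]{Mat}, the homogeneous quasi-regular sequence $f_1,\dots,f_n$ is regular. Hence the tensor product of the minimal free resolutions of $K[S_1]$ and $K[S_2]$ with the Koszul complex on binomials representing the $f_j$ is a minimal free resolution of $K[S]$.
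\end{remark}

When $T$ is not free, the pieces do not have to be uniquely presented.

\begin{example}
Let $T$ be a saturated submonoid of $\N^k$ containing no unit vector, with atoms $d_1,\dots,d_n$. Inside $\Z^k\times\Z^n$, identify $T$ with $T\times0$ and put
\[S_1=\langle(0,\be_j),\,(d_j,-\be_j):1\le j\le n\rangle,\qquad S_2=\N^k\times0,\]
where the $\be_j$ are the unit vectors. The sum $S=S_1+S_2$ has no nonzero units, as one sees by giving weight $2$ to the first $k$ coordinates and weight $1$ to the others. For $v\in\Z^n$, the elements of $S_1$ with second component $v$ form a set $w_v+T$, where $w_v$ uses at most one of the two generators of each index $j$. So $S$ is a gluing along $T$ by Lemma \ref{l:free}.

The $n$ relations $(0,\be_j)+(d_j,-\be_j)=(d_j,0)$ reduce every factorization to the unique form $w_v+y$ with $y\in S_2$, so they present $S$. The $d_j$ are pairwise incomparable in $\N^k$ by saturation. By Lemma \ref{l:anti}, $S$ is uniquely presented and the gluing comes from a partition.

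A factorization in $S_1$ of an element of $T$ uses the two generators of index $j$ equally often. So these factorizations and their $\mathcal R$-classes correspond to those in $T$. For $T=\{(i,j)\in\N^2:4\mid i+j\}$, the element $(4,4)$ has three $\mathcal R$-classes, and $S_1$ is not uniquely presented. In this case $S\times S$ is a uniquely presented gluing of $S_1\times S_2$ and $S_2\times S_1$ along $T\times T$, and none of these three monoids is uniquely presented.
\end{example}

\section{Uniquely presented numerical semigroups}

A \emph{numerical semigroup} is a cofinite submonoid $S$ of $\N$. Its \emph{multiplicity} is its least positive element, its \emph{embedding dimension} is $e(S)$, and its \emph{Frobenius number} is $F(S)=\max(\Z\setminus S)$.

We use monoids that are free over a submonoid, with a basis made of zero and atoms. For $n=2$, the next lemma describes a classical gluing with $\N$. For $M'\cong\N$, it gives the presentation of semigroups of maximal embedding dimension in \cite{Ros96}. In this section $n\ge2$, and the indices $i,j,k,l$ and their sums are read modulo $n$ when used as subscripts.

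\begin{lemma}\label{l:adjoin}
Let $M'$ be a monoid with presentation $\sigma$, contained in an abelian group. Let $w_0=0,w_1,\dots,w_{n-1}$ lie in distinct cosets of $G(M')$. Assume that each $w_i+w_j-w_{i+j}$ belongs to $M'$, and choose a factorization $\bc_{ij}$ of it. Then $\bigcup_i(w_i+M')$ is presented by $\sigma$ and the relations
\[(\bx_i+\bx_j,\ \bx_{i+j}+\bc_{ij}),\qquad1\le i\le j<n,\]
where $\bx_i$ is the unit vector of the generator $w_i$, and $\bx_0=0$.
\end{lemma}

\begin{proof}
The displayed relations reduce any factorization to the form $\bx_i+\bu$, with $\bu$ a factorization in $M'$. The coset of the element determines $i$, and $\sigma$ connects the possible $\bu$.
\end{proof}

To keep the sides distinct we use the Sidon sets of Erd\H{o}s and Tur\'an \cite{ET}. Fix a prime $p$ with $n<p<2n$, and let $q_i$ be the remainder of $i^2$ modulo $p$. For $i,j,k,l\in\{1,\dots,n-1\}$,
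\begin{equation}\label{e:sidon}
i+j=k+l\ \text{ and }\ q_i+q_j=q_k+q_l\quad\Longrightarrow\quad\{i,j\}=\{k,l\}.
\end{equation}
Indeed, $p$ is odd, so $ij\equiv kl\pmod p$, and both pairs are the roots of the same quadratic polynomial modulo $p$.

\subsection{Multiplicity and embedding dimension}

By \cite[Theorem 19]{GO}, no uniquely presented numerical semigroup has $m=e\ge4$. We determine the possible pairs up to a constant factor.

\begin{theorem}\label{t:mult}
Let $e\ge2$. A uniquely presented numerical semigroup of embedding dimension $e$ has multiplicity $m\ge e(e+1)/4$. Conversely, there is one of multiplicity $m$ for every $m\ge24(e-1)^2$.
\end{theorem}

\begin{proof}
There are $e(e+1)/2$ vectors of length two in $\N^e$. If $e(e+1)/2>2m$, three of them have values $b_1\le b_2\le b_3$ that are congruent modulo $m$. By adding copies of the atom $m$ we obtain three factorizations of $b_3$. They are distinct, since two of the same length have received the same number of copies. A factorization of length two is alone in its $\mathcal R$-class, because removing either of its atoms leaves an atom. So $b_3$ is a Betti element with at least three factorizations, and the first claim follows from (F3).

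For the converse, if $e=2$ take $\langle m,m+1\rangle$. Otherwise put $n=e-1$ and $L=6pn$, so that $m>2L$. Set $h_0=h_0'=0$ and
\[h_i=2n(p+q_i)+i,\qquad h_i'=L-h_i\qquad(1\le i<n).\]
For $i\neq0$, both $h_i$ and $h_i'$ lie strictly between $L/3$ and $2L/3$. We show that
\[S=\langle m,\ m+n,\ 6pm+h_1,\ \dots,\ 6pm+h_{n-1}\rangle\]
has the required properties.

\emph{A monoid of rank two.} Let $P\subseteq\N^2$ be generated by $(n,0)$, $(0,n)$ and the $w_i=(h_i',h_i)$, $1\le i<n$, with unit vectors $\by'$, $\by$ and $\bx_i$. For $1\le i\le j<n$ we have $w_i+w_j-w_{i+j}=(n\alpha_{ij},n\beta_{ij})$ for integers with
\[0<\alpha_{ij},\beta_{ij}<8p,\qquad\alpha_{ij}+\beta_{ij}=\begin{cases}6p&\text{if }i+j\ne n,\\12p&\text{if }i+j=n.\end{cases}\]
By Lemma \ref{l:adjoin}, $P=\bigcup_i(w_i+(n\N)^2)$ is presented by
\begin{equation}\label{e:rel1}
(\bx_i+\bx_j,\ \bx_{i+j}+\alpha_{ij}\by'+\beta_{ij}\by),\qquad1\le i\le j<n.
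\end{equation}
The group $G(P)$ has basis $(n,0),(-1,1)$. An element $(u,v)\in G(P)$ with $v\equiv i\pmod n$ lies in $P$ if and only if $u\ge h_i'$ and $v\ge h_i$.

\emph{A presentation of $S$.} The homomorphism $\pi(u,v)=m(u+v)/n+v$ maps $G(P)$ onto $\Z$ and the generators of $P$ to those of $S$. So $S$ is a numerical semigroup of multiplicity $m$. The kernel of $\pi$ is generated by $\kappa=(m+n,-m)$. If $z$ and $z+c\kappa$ lie in $P$ for some $c\ge2$, then both coordinates of $z+\kappa$ are at least $m$, so $z+\kappa\in P$. Hence $S$ is obtained from $P$ by identifying $z$ and $z+\kappa$ whenever both lie in $P$.

Let $z=(u,v)\in G(P)$ with $v\equiv i$, and put $i^*\equiv i-m\pmod n$. As $m>L$, both $z$ and $z+\kappa$ lie in $P$ exactly when $z\in(h_i',\,m+h_{i^*})+(n\N)^2$. So $S$ is presented by \eqref{e:rel1} together with
\begin{equation}\label{e:rel2}
(\bx_i+\beta_i\by,\ \bx_{i^*}+\alpha_i\by'),\qquad0\le i<n,
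\end{equation}
where
\[n\beta_i=m+h_{i^*}-h_i,\qquad n\alpha_i=m+n+h_i'-h_{i^*}'.\]
Note that $\alpha_i,\beta_i>4L/(3n)=8p$. If $n$ divides $m$, all the relations \eqref{e:rel2} follow from the one with $i=0$, and we keep only that one.

\emph{Uniqueness.} We check the hypothesis of Lemma \ref{l:anti}. All sides have length at least two. A side $\bx_i+\bx_j$ is comparable with no other, since the sides of different shape involve $\by$ or $\by'$ and have total $\bx$-length at most one. A right side of \eqref{e:rel1} involves both $\by$ and $\by'$, with coefficients below $8p$. A side of \eqref{e:rel2} involves only one of them, with coefficient above $8p$. So these are incomparable.

Suppose that the right side of \eqref{e:rel1} for $(i,j)$ is less than or equal to that for $(k,l)$. We cannot have $i+j=n\neq k+l$, since $12p>6p$. Thus $i+j\equiv k+l\pmod n$, and the two sides have the same length and are equal. Then $h_i+h_j=h_k+h_l$, that is,
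\[2n(q_i+q_j-q_k-q_l)=k+l-i-j.\]
The last number has absolute value less than $2n$, so it vanishes, and $(i,j)=(k,l)$ by \eqref{e:sidon}.

It remains to compare the sides of \eqref{e:rel2} when $n\nmid m$. One of them can be less than or equal to another only if it involves no $\bx$. For the side $\beta_0\by$ this does not happen, because $0^*\ne0$ gives $n\beta_0>m+L/3>n\beta_j$ for all $j\ne0$. For the side $\alpha_i\by'$ with $i^*=0$ we have $i\neq0$, and $n\alpha_i>m+n+L/3>n\alpha_j$ for all $j\ne i$.

By Lemma \ref{l:anti}, $S$ is uniquely presented and has $n+1=e$ atoms.
\end{proof}

\subsection{Counting by Frobenius number}

The number of numerical semigroups with Frobenius number at most $f$ has order $2^{f/2}$ \cite{Bac}. Let $U(f)$ be the number of those that are uniquely presented.

\begin{theorem}\label{t:count}
For every $\varepsilon>0$ and all sufficiently large $f$,
\[\exp(f^{1/2-\varepsilon})\le U(f)\le(2f+2)^{2\sqrt{f+1}}.\]
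\end{theorem}

\begin{proof}
If $F(S)\le f$, the multiplicity of $S$ is at most $f+1$ and its atoms are at most $2f+1$. If $S$ is also uniquely presented, it has fewer than $2\sqrt{f+1}$ atoms by Theorem \ref{t:mult}. This gives the upper bound.

For the lower bound, fix $s\ge2$. Given $n$, put $B=\lceil(6n)^{1/s}\rceil$, $H=6sB$ and $N=3H$. Let $S'$ be generated by $a_0=N^s$ and $a_\nu=N^s+N^{\nu-1}$ for $1\le\nu\le s$, with unit vectors $\by_0,\dots,\by_s$ and factorization map $\varphi$. (With $N=2$, this formula gives the semigroups of \cite[Example 14]{GO}.) Let $\sigma$ consist of the relations
\[(N\by_\nu,\ (N-1)\by_0+\by_{\nu+1})\quad(1\le\nu<s),\qquad(N\by_s,\ (N+1)\by_0).\]
Applied from left to right, they reduce any factorization to one whose coordinates $1,\dots,s$ are less than $N$. These coordinates are the base $N$ digits of the element modulo $N^s$. So the reduced factorization is unique, and $\sigma$ presents $S'$. Every residue occurs in this way, whence $F(S')<2sN^{s+1}$.

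Choose $\theta\in\{0,1\}^{n-1}$. For $1\le i<n$, write $3q_i+\theta_i=\sum_{\nu=1}^sr_{i\nu}B^{\nu-1}$ with $0\le r_{i\nu}<B$, which is possible since $3p<B^s$. Put $\bu_0=0$, $g_0=0$ and
\[\bu_i=H\sum_{\nu=0}^s\by_\nu+2\sum_{\nu=1}^sr_{i\nu}(\by_\nu-\by_0),\qquad g_i=n\varphi(\bu_i)+i.\]
For $1\le i\le j<n$, let
\[\bc_{ij}=\bu_i+\bu_j-\bu_{i+j}+\lfloor(i+j)/n\rfloor(\by_1-\by_0).\]
For $i\ne0$, each coordinate of $\bu_i$ is even and differs from $H$ by at most $H/3-2$. So all coordinates of $\bc_{ij}$ lie between $1$ and $N-2$. Their sum is $(s+1)H$ if $i+j\ne n$, and $2(s+1)H$ if $i+j=n$. Since $a_1-a_0=1$, we have $g_i+g_j-g_{i+j}=n\varphi(\bc_{ij})$. Lemma \ref{l:adjoin} thus gives a presentation of the numerical semigroup
\[S_\theta=\bigcup_{i=0}^{n-1}(g_i+nS').\]

We apply Lemma \ref{l:anti} again. The sides $\bx_i+\bx_j$ are comparable with no others, as before. The sides of $\sigma$ are pairwise incomparable. Each has at most two nonzero coordinates, one of them at least $N-1$, so none is comparable with a side $\bx_{i+j}+\bc_{ij}$.

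Suppose that $\bx_{i+j}+\bc_{ij}\le\bx_{k+l}+\bc_{kl}$. The coordinate sums force $i+j\equiv k+l\pmod n$ and $\bc_{ij}=\bc_{kl}$. The parity of the coefficient of $\by_1$ then gives $i+j=k+l$, and hence $\bu_i+\bu_j=\bu_k+\bu_l$. It follows that
\[3(q_i+q_j)+\theta_i+\theta_j=3(q_k+q_l)+\theta_k+\theta_l.\]
So $q_i+q_j=q_k+q_l$, and $(i,j)=(k,l)$ by \eqref{e:sidon}. Therefore $S_\theta$ is uniquely presented.

The least element of $S_\theta$ congruent to $i$ modulo $n$ is $g_i$, and $\bu_i$ is the reduced factorization of $(g_i-i)/n$. So $S_\theta$ determines $\theta$, and we have $2^{n-1}$ different semigroups. With constants depending only on $s$,
\[F(S_\theta)=\max_ig_i+nF(S')=O(nN^{s+1})=O(n^{2+1/s}).\]
Thus $\log U(f)\ge c_sf^{s/(2s+1)}$ for some $c_s>0$ and all large $f$. It only remains to choose $s$ with $s/(2s+1)>1/2-\varepsilon$.
\end{proof}

The exponents $2$ and $1/2$ in these two theorems are optimal. We do not know the best constants in Theorem \ref{t:mult}, nor whether $\log U(f)$ has order exactly $\sqrt f$.

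\end{document}
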